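\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MN}{\mathit{MN}}

\begin{document}

\title{Morse--Novikov number of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp lower bound for the Morse--Novikov number of a satellite knot with non-zero winding number. We also show that additivity under the satellite operation fails by arbitrarily large amounts.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be an oriented knot in $S^3$ with exterior $E(K)$.
A Morse map from a compact 3-manifold to $S^1=\mathbb R/\mathbb Z$ is {\it regular} if its restriction to the boundary is a submersion.
The {\it Morse--Novikov number} $\MN(K)$ is the least number of critical points of a regular Morse map $E(K)\to S^1$ representing a generator of $H^1(E(K))$ (\cite{PRW}).
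It vanishes exactly when $K$ is fibered.
The same definition gives a number $\MN(K(0))$ for the manifold $K(0)$ obtained by $0$-surgery on $K$.

Let $P$ be a {\it pattern}, that is, an oriented knot in a solid torus. All our patterns have non-zero winding number.
We write $P(K)$ for the satellite with companion $K$, and $U$ for the trivial knot.
The exterior $E(P)$ of $P$ in the solid torus lies in $E(P(U))$, and we define $\MN(P)$ by using the restriction of a generator of $H^1(E(P(U)))$.
A regular map extends over a Dehn filling along its level curves with no new critical points, so
\begin{equation}\label{fill}
\MN(P(U))\le \MN(P),\qquad \MN(K(0))\le \MN(K).
\end{equation}

Manjarrez-Guti\'errez \cite{Ma2} proved that $\MN$ is additive under connected sum of a-small knots.
Baker \cite{B} proved this for all knots, and also that cabling preserves $\MN$.
Both of his results are instances of the formula
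\begin{equation}\label{add}
\MN(P(K))=\MN(P)+\MN(K),
\end{equation}
and he raised the question for an arbitrary pattern with non-zero winding number (\cite[Section 1.2]{B}).
We show that (\ref{add}) is false in general, and that the companion is only guaranteed to contribute the number of its $0$-surgery.

\begin{theorem}\label{T1}
For every knot $K$ and every pattern $P$,
$$\MN(P(U))+\MN(K(0))\le \MN(P(K))\le \MN(P)+\MN(K).$$
\end{theorem}

\begin{theorem}\label{T2}
For every knot $K$ there is an integer $b_0$ with the following property.
If $J$ is a knot with $\MN(J)\ge 2b_0$, then there is a pattern $P$ with $P(U)=J$ and $\MN(P(K))=\MN(J)+\MN(K(0))$.
\end{theorem}

\begin{theorem}\label{T3}
For every $N$ there are knots $K$, $K'$ such that $K(0)$ is homeomorphic to $K'(0)$ and $\MN(K)\ge \MN(K')+N$.
\end{theorem}

\begin{corollary}\label{C}
For every $N$ there are a knot $K$ and a pattern $P$ with $\MN(P(K))\le \MN(P)+\MN(K)-N$.
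\end{corollary}

\begin{proof}
Take $K$ from Theorem \ref{T3}. By (\ref{fill}), $\MN(K(0))\le \MN(K')\le \MN(K)-N$.
Theorem \ref{T3} also shows that $\MN$ is unbounded, so Theorem \ref{T2} gives a pattern $P$ with $\MN(P(K))=\MN(P(U))+\MN(K(0))$.
Now use (\ref{fill}) again.
\end{proof}

On the positive side, Theorem \ref{T1} proves (\ref{add}) whenever both inequalities in (\ref{fill}) are equalities.
Gabai \cite{Ga} showed that $K(0)$ fibers over $S^1$ only if $K$ is fibered.
Hence the second is an equality if $\MN(K)\le 2$.
Hence also $\MN(P(K))\ge \MN(P(U))$, with strict inequality if $K$ is not fibered.
The weak inequality is the analogue of a theorem of Li \cite{L} on tunnel number.

The proof of Theorem \ref{T1} follows the plan by which Ozawa \cite{Oz} proved additivity of free genus.
One weakly reduces until incompressible surfaces appear, places the decomposing surface well with respect to them, and then recovers the handles on each side.
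Weak reduction was adapted to circle-valued maps in \cite{Ma1} and \cite{B}.
Our decomposing surface is a torus, and it may keep some folds. These account for the $0$-surgery.
The gluing in Theorem \ref{T2} is modelled on Morimoto's degeneration of tunnel number \cite{Mo}.
Theorem \ref{T3} draws on Kobayashi's unbounded version of that degeneration \cite{K}, on the twisted lower bounds of Goda and Pajitnov \cite{GP}, and on the constructions of knots with a common surgery by Brakes \cite{Br} and Osoinach \cite{Os}.

\section{Preliminaries}
Let $M$ be a compact connected oriented 3-manifold whose boundary is empty or a union of tori.
Let $\phi\in H^1(M;\mathbb Z)$ be non-zero, and non-zero on each boundary torus.
If a Morse map $f$ has $c_i$ critical points of index $i$, its {\it handle index} is
$$j(f)=(c_1+c_2-c_0-c_3)/2.$$
For a regular map, $j(f)=c_1-c_0=c_2-c_3$ since $\chi(M)=0$.
Let $h(M,\phi)$ be the least handle index of a regular Morse map representing $\phi$.
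Composing with, or lifting through, a covering of $S^1$ shows that $h(M,w\phi)=h(M,\phi)$ for $w\ne0$.
We write $h(K)$, $h(K(0))$ and $h(P)$ for the classes used in Section 1.

A {\it compression body} $V$ is obtained from $\partial_-V\times I$ and some 3-balls by attaching 1-handles to the top. The resulting top surface is $\partial_+V$.
We allow $V$ to be disconnected and $\partial_-V$ to have boundary.
A {\it circular splitting} is a cyclically ordered family $F_1,S_1,\dots,F_k,S_k$ of regular levels of a regular Morse map, such that the critical points between $F_i$ and $S_i$ have index $0$ or $1$, and those between $S_i$ and $F_{i+1}$ have index $2$ or $3$.
These levels cut $M$ into compression bodies.
The $F_i$ are {\it thin}, the $S_i$ are {\it thick}, and the handle index is $\frac12\sum(\chi(F_i)-\chi(S_i))$.

The next fact is standard (\cite{PRW}, \cite{Go}, \cite{BM}).

\begin{proposition}\label{P1}
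Some regular map with no critical points of index $0$ or $3$ attains $h(M,\phi)$. In particular $\MN=2h$.
If $H_1(M)=\mathbb Z$ and $\phi$ is a generator, then there is a circular splitting $F,S$ with connected levels in which each compression body is $F\times I$ with $h(M,\phi)$ $1$-handles.
\end{proposition}

\begin{proof}
Cut $M$ along a regular level of a map attaining $h(M,\phi)$.
A component of this cobordism which misses the bottom can be merged with the components above it, by deleting its top from the level. The same holds upside down.
Since $\phi\ne0$, we reach a cobordism each of whose components meets both ends.
There the 0-handles and 3-handles cancel, and the 1-handles can be attached before the 2-handles.
The oriented graph dual to the level has no source or sink. If $H_1(M)=\mathbb Z$, it is therefore an oriented cycle, and its length is one if $\phi$ is a generator.
\end{proof}

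The upper bound in Theorem \ref{T1} is elementary.

\begin{proposition}\label{P2}
$h(P(K))\le h(P)+h(K)$.
\end{proposition}

\begin{proof}
We have $E(P(K))=E(P)\cup_T E(K)$, where $T$ is the companion torus.
The generator of $H^1(E(P(K)))$ restricts on $E(K)$ to $w$ times a generator, where $w$ is the winding number.
Regular maps on the two pieces in the restricted classes give isotopic fibrations of $T$, so they can be glued.
\end{proof}

A thick level is {\it weakly reducible} if it has compressing disks with disjoint boundaries in the two adjacent compression bodies.
Such a level can be replaced by the three levels obtained by compressing it below, on both sides, and above. This preserves the handle index.
Iterating gives the following circular form of the theorems of Casson--Gordon \cite{CG} and Scharlemann--Thompson \cite{ST}.

\begin{proposition}[\cite{Ma1}, \cite{B}]\label{P3}
The exterior of a knot $K$ has a circular splitting of handle index $h(K)$ in which no level has a sphere component, every thin level is incompressible, and no thick level is weakly reducible.
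\end{proposition}

In Section 3 we use this splitting to prove the lower bound in Theorem \ref{T1}.
Section 4 constructs the patterns which attain it, and Section 5 constructs the knots of Theorem \ref{T3}.

\section{Proof of Theorem \ref{T1} (lower bound)}
If $K$ is trivial, then $K(0)=S^1\times S^2$ and there is nothing to prove.
So let $K$ be non-trivial. Then $T$ is incompressible in the irreducible manifold $M=E(P(K))$.
Fix a circular splitting of $M$ as in Proposition \ref{P3}.
Every level meets $T$, because the winding number is non-zero.

The first lemma is a well-known sweepout argument (cf.\ \cite{S}).

\begin{lemma}\label{L1}
After an isotopy, $T$ meets all levels in circles essential in $T$, and no annulus into which they cut $T$ has both boundary circles on the same side of a thin level.
\end{lemma}

\begin{proof}
An innermost disk argument makes the circles on the thin levels essential in $T$.
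Sweep out the region between $F_i$ and $F_{i+1}$ by copies $S_t$ of $S_i$, in general position with respect to $T$.
Call a regular value $t$ {\it low} (resp.\ {\it high}) if some circle of $S_t\cap T$ is essential in $S_t$ and bounds a disk below (resp.\ above) $S_t$.

Suppose that for every regular $t$ some circle of $S_t\cap T$ is trivial in $T$ but essential in $S_t$.
By an innermost disk argument, each regular $t$ is low or high.
Near the two ends of the sweepout, the circles trivial in $T$ are meridians of the spines. So the first values are low and the last are high.
The circles of $S_t\cap T$ just before and just after a tangency can be drawn disjointly on $S_i$.
Hence $S_i$ is weakly reducible, a contradiction.

Thus for some $t$, every circle trivial in $T$ is also trivial in $S_t$, and these circles can be removed.
Now minimize the number of circles, keeping all of them essential in $T$.
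An incompressible annulus in a compression body $V$ with both boundary circles on $\partial_-V$ is parallel into $\partial_-V$, and an innermost one could be removed. So there is none.
\end{proof}

An annulus in $V$ is {\it spanning} if it has one boundary circle on each of $\partial_\pm V$.

\begin{lemma}\label{L2}
Let $V$ be a compression body with no sphere in $\partial_-V$.
Let $\mathcal A$ be a union of disjoint incompressible annuli, each of which is spanning or has both boundary circles on $\partial_+V$.
Then there is a Morse function on $V$, increasing from $\partial_-V$ to $\partial_+V$ and without critical points on the vertical boundary, such that
\begin{itemize}
\item[(1)] its critical points have index $0$ or $1$ and do not lie on $\mathcal A$,
\item[(2)] its restriction to a spanning annulus has no critical points,
\item[(3)] its restriction to any other annulus is critical only along one non-degenerate circle of minima.
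\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of non-spanning annuli.
Take a system $\mathcal D$ of disks which cuts $V$ into $\partial_-V\times I$ and balls, and which meets $\mathcal A$ minimally.
By the usual disk exchanges, $\mathcal D\cap\mathcal A$ consists of essential arcs of non-spanning annuli.
If all annuli are spanning, they lie in $\partial_-V\times I$ and are vertical for some product structure. The lemma is then clear.

Otherwise some non-spanning annulus $A$ has a $\partial$-compressing disk $\Delta$ toward $\partial_+V$ whose interior misses $\mathcal A$.
Indeed, if $\mathcal D$ meets $\mathcal A$, take an outermost disk of $\mathcal D$.
If not, the non-spanning annuli are parallel into the top of $\partial_-V\times I$, and we take an innermost one.

Let $D$ be the disk obtained by $\partial$-compressing a copy of $A$ along $\Delta$, pushed off $A$ to the side of $\Delta$.
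Cutting $V$ along $D$ gives a compression body $V_1$.
In $V_1$, the annulus $A$ is parallel into $\partial_+V_1$ across a solid torus which misses the other annuli.
Apply the inductive hypothesis to $(V_1,\mathcal A-A)$.
An isotopy of $V_1$ fixing $\partial V_1$ and $\mathcal A-A$ moves $A$ into a thin collar of $\partial_+V_1$, where it has a single circle of minima. We pull the function back by this isotopy.
Finally we attach the 1-handle dual to $D$ on top.
\end{proof}

Apply Lemma \ref{L2} to each compression body of the splitting, turning it upside down where necessary.
We obtain a regular Morse map $f$ on $M$ with $j(f)=h(P(K))$ and no critical point on $T$.
In suitable coordinates $T=S^1\times S^1$ we have $f(x,y)=u(x)$, where $u:S^1\to S^1$ is a Morse map.
The circles $\{x\}\times S^1$ are null-homologous in $M$, so they are longitudes of $K$.
We call such a circle a {\it fold} if $u'(x)=0$.

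Let $X$ be $E(P)$ or $E(K)$.
Attach $S^1\times D^2$ to $X$ along $T$, so that the circles $\{x\}\times S^1$ bound meridian disks.
The result is $E(P(U))$ or $K(0)$ respectively.
Along a fold, the derivative of $f$ in the normal direction pointing into $X$ is non-zero.
Choose a smooth function $\nu:S^1\to[-1,1]$ which, near each critical point of $u$, is constant and equal to the sign of that derivative.
For small $\epsilon>0$, extend $f|_X$ over the solid torus by
$$f(x,v)=u(x)+\epsilon\,\nu(x)\,(|v|^2-1).$$
Away from the folds the derivative along $T$ is non-zero, and along the folds the normal derivatives from the two sides have the same sign.
So we can smooth along $T$ without creating critical points.

The solid torus contains exactly one critical point $(x,0)$ for each fold.
At a maximum of $u$ its index is $1$ if $\nu=1$, and $3$ if $\nu=-1$.
At a minimum its index is $0$ if $\nu=1$, and $2$ if $\nu=-1$.
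The signs $\nu$ for the two choices of $X$ are opposite.
Hence each fold adds $1/2$ to one handle index and $-1/2$ to the other.

We have found regular Morse maps on $E(P(U))$ and $K(0)$, in non-zero classes, whose handle indices add up to $j(f)$.
Therefore $h(P(U))+h(K(0))\le h(P(K))$.
With Propositions \ref{P1} and \ref{P2}, this proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2} (sharpness)}
Take a circular splitting of $K(0)$ as in Proposition \ref{P1}, with thin level $R$ and thick level $S$.
Let $V^-$ and $V^+$ be the compression bodies below and above $S$.
Let $K^*\subset K(0)$ be the core of the surgery solid torus, oriented so that $K^*\cdot R=1$.
Push its maxima up into $V^+$ and its minima down into $V^-$.
Then $K^*$ is in {\it bridge position}: it meets each of $V^\pm$ in some vertical arcs and $b_0$ trivial arcs with ends on $S$.
By adding small zigzags, we may assume $b_0\ge1$, and we can replace $b_0$ by any larger number.

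Let $J$ be a knot with $b=h(J)\ge b_0$, and put $K^*$ in bridge position with $b$ trivial arcs on each side.
Take a circular splitting of $E(J)$ as in Proposition \ref{P1}, with thin level $F$ and thick level $H$.
Let $W^-$ and $W^+$ be the compression bodies below and above the {\it thin} level $F$.
Each is a regular neighborhood of $F$ and $b$ {\it core arcs} with ends on $F$.
The exterior of the core arcs in $W^\pm$ is a product $H\times I$.
We say that a knot $c\subset E(J)$ is {\it threaded} if it meets each of $W^\pm$ in a full system of core arcs and some arcs which are vertical in this product.

The midpoints of the trivial arcs divide $K^*$ into $2b$ {\it stretches}, which alternately rise and fall.
The midpoints of the core arcs divide a threaded knot in the same way.

\begin{lemma}\label{L3}
There is an integer $w\ge1$ with the following property.
For any integers $r_1\ge w$ and $r_2,\dots,r_{2b}\ge0$, there is a threaded knot $c$ which is trivial in $S^3$, and whose successive stretches, beginning with a rising one, meet $H$ in $r_1,\dots,r_{2b}$ points.
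\end{lemma}

\begin{proof}
Slide the ends of the core arcs in the connected surface $F$ so that they join into one arc $\zeta$, which runs alternately through $W^+$ and $W^-$, beginning with $W^+$.
Extend $\zeta$ to a trivial knot $c$ which misses $J$ and crosses $F$ upward at both ends of $\zeta$.
Any further point of $c\cap F$ can be slid along an arc of $F$ and off its boundary. This is an isotopy in $S^3$ which fixes $\zeta$.

The complement in $E(J)$ of a neighborhood of $F\cup\zeta$ is a product $H\times I$, whose height we may take to be the angle about $J$ near $J$.
The rest of $c$ is now an arc $\alpha$ running from the bottom of this product to the top.
Let $B$ be a small ball centered at a point of $J$.
Write $H$ as a disk with bands, so that $\alpha$ crosses the products of $I$ with the cocores of the bands at distinct heights.
Shrink the disk into $B$.
Then, outside $B$, the arc $\alpha$ consists of two rising end segments and some horizontal arcs running along the bands at distinct heights. We tilt the latter so that they rise.

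Inside $B$, apply Alexander's braiding procedure \cite{A} with axis $J\cap B$.
It throws each falling segment across the axis, and fixes the tangle near $\partial B$.
Now $\alpha$ rises everywhere, so $c$ is threaded, and it is still trivial.
The stretch containing $\alpha$ meets $H$ in some number $w\ge1$ of points, and the other stretches miss $H$.

Finally, every stretch crosses $F$, and an isotopy preserving $F$ moves one of its crossing points close to $J$.
There we may add any number of turns about $J$, in the direction in which the stretch runs.
This changes neither the knot type of $c$ in $S^3$ nor the fact that $c$ is threaded. Each turn adds one point of intersection with $H$.
\end{proof}

Let the stretches of $K^*$ meet $R$ in $q_1,\dots,q_{2b}$ points.
Since $K^*\cdot R=1$, we can number them so that the first rises and $q_1\ge1$.
Take $c$ from Lemma \ref{L3} with $r_i=wq_i$. Its linking number with $J$ is $w$.
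The exterior of $c$ is a solid torus containing $J$. This defines a pattern $P$ with winding number $w$ and $P(U)=J$.

Replace $R$ by $w$ parallel copies, and add to $S$ a middle level of each of the $w-1$ product regions between them.
Add the lower halves of these regions to $V^-$ and the upper halves to $V^+$. We keep the same names.
Each of $V^\pm$ is still $R\times I$ with $h(K(0))$ 1-handles, and the stretches of $K^*$ now meet $R$ in $r_1,\dots,r_{2b}$ points.

We use a subscript $\circ$ for the part of a space outside a neighborhood of $K^*$ or of $c$.
The manifold $E(P(K))$ is obtained by gluing $K(0)_\circ=E(K)$ to $E(J)_\circ=E(P)$ so that the meridians of $K^*$ go to the meridians of $c$.
The levels cut the two tori into annuli, and by the choice of the $r_i$ the two cyclic sequences of annuli agree.
So the gluing map can be isotoped to match $R$ with $H$, $S$ with $F$, and $V^\pm$ with $W^\pm$.
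It matches the annuli around vertical arcs with one another, and the tubes around trivial arcs with the tubes around core arcs.

Consider $V^-_\circ\cup W^-_\circ$.
The piece $W^-_\circ$ is a product $H_\circ\times I$, whose top is the union of $F_\circ$ and $b$ tubes.
The piece $V^-_\circ$ is obtained from $R_\circ\times I$ and collars of its $b$ tubes by attaching $h(K(0))+b$ 1-handles.
In the union, these collars lie on top of $H_\circ\times I$ and are absorbed into it.
Hence the union is $(R_\circ\cup H_\circ)\times I$ with $h(K(0))+b$ 1-handles, and its top is $S_\circ\cup F_\circ$.
The same argument applies upside down to $V^+_\circ\cup W^+_\circ$.

Thus $R_\circ\cup H_\circ$ and $S_\circ\cup F_\circ$ form a circular splitting of $E(P(K))$. Each level has one longitude as its boundary, so the class is a generator.
We get $h(P(K))\le h(K(0))+h(J)$, and Theorem \ref{T1} gives the reverse inequality.
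This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3} (knots with the same $0$-surgery)}
We shall tie two companions into a fixed knot, along curves which become parallel after $0$-surgery.
Put $G=SL_2(\mathbb F_4)\cong A_5$.

\begin{lemma}\label{L4}
There are an oriented pair of pants $\Pi\subset S^3$ with $\partial\Pi=K_0\cup\gamma_1\cup\gamma_2$, and a homomorphism $\rho:\pi_1(S^3-K_0)\to G$, such that
\begin{itemize}
\item[(1)] $\gamma_1\cup\gamma_2$, framed by $\Pi$, is a $0$-framed trivial link,
\item[(2)] $\rho(\gamma_1)$ has order $2$ and $\rho(\gamma_2)$ has order $3$.
\end{itemize}
\end{lemma}

\begin{proof}
Begin with the trefoil as $K_0$. Its group is $\langle\alpha,\beta\mid\alpha^2=\beta^3\rangle$, with meridian $\mu=\beta^{-1}\alpha$, and $\ell=\alpha^2\mu$ is a framed longitude.
Send $\alpha$ and $\beta$ to generators of $G$ of orders $2$ and $3$. Then $\rho(\mu)$ has order $5$.
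Take an annulus from $K_0$ to $\ell$, and attach to it along $\ell$ a band which follows the loop $\alpha$.
This gives a pair of pants $\Pi$ whose new boundary curves represent $\alpha$ and $\ell\alpha^{-1}$, up to conjugacy and inversion.
Since $\rho(\ell\alpha^{-1})=\rho(\beta)^{-1}$, condition (2) holds.

We now change $\Pi$ by twists which keep $\rho$ surjective and preserve the orders of $\rho(\mu)$ and $\rho(\gamma_i)$.
Regard $\Pi$ as a thin neighborhood of a spine $\gamma_1\cup\tau\cup\gamma_2$, where $\tau$ is an arc, and let $m$ be a meridian of $\tau$.
The group $\pi_1(S^3-\Pi)$ maps onto $\pi_1(S^3-K_0)$, and hence onto $G$.
If $\rho(m)=1$, this map factors through the group of the link $\gamma_1\cup\gamma_2$.
The meridian and the longitude of $\gamma_1$ then give commuting elements of orders $5$ and $2$, which is impossible in $G$.
So $\rho(m)\ne1$, and the conjugates of $\rho(m)$ generate the simple group $G$.

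Let $e$ be any trivial knot in the complement of $\gamma_1\cup\gamma_2$. We may assume that it misses $\Pi$.
Pushing a finger of $e$ across $\tau$ multiplies $\rho(e)$ by any chosen conjugate of $\rho(m)^{\pm1}$.
So after an isotopy in the complement of $\gamma_1\cup\gamma_2$, we have $e\cap\Pi=\emptyset$ and $\rho(e)=1$.
Then $\rho$ kills the whole peripheral subgroup of $e$, so it survives a $\pm1$-twist along $e$.
Twists along trivial knots realize all crossing changes and framing changes of $\gamma_1\cup\gamma_2$.
Hence finitely many of them achieve (1).
\end{proof}

The framing which $\Pi$ induces on a boundary component is minus the sum of its linking numbers with the other two.
So by (1), each $\gamma_i$ has linking number zero with $K_0$, and $\Pi$ induces the $0$-framing on $K_0$.

For a homomorphism $\rho:\Gamma\to G$, a {\it cocycle} is a map $z:\Gamma\to\mathbb F_4^2$ with $z(gg')=z(g)+\rho(g)z(g')$.
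If $\Gamma$ is the group of a knot $C$ with a chosen meridian, let $d(C)$ be the dimension of the space of cocycles which vanish on that meridian.
By van Kampen's theorem, $d$ is additive under connected sum when the homomorphisms agree on the meridian.

Let $C$ be a trefoil, with group $\langle x,y\mid xyx=yxy\rangle$, and send both $x$ and $y$ to an element $a\in G$ of order $3$.
If $z(x)=0$, the relation requires only that $(1+a+a^2)z(y)=0$. Since $1+a+a^2=0$, we get $d(C)=2$.

\begin{lemma}\label{L5}
There is a knot $L$ with the following properties.
\begin{itemize}
\item[(1)] Its group maps to $SL_2(\mathbb F_2)\subset G$ so that a meridian goes to an involution and $d(L)\ge3$.
\item[(2)] For every $n\ge1$, a connected sum of $n$ copies of $L$ is the union of two $(n+1)$-string tangles whose exteriors are handlebodies.
\end{itemize}
\end{lemma}

\begin{proof}
By a {\it column} we mean a vertical 2-string braid $\sigma_1^k$ with $k>0$ crossings.
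Put a column of two crossings to the left of a column of three crossings, and join the two right ends of the first to the two left ends of the second.
We get a tangle $\Theta$. One string joins its two left ends, and the other string $p$ joins its two right ends.
Stack two copies of $\Theta$ vertically, with a column of three crossings between them.
Close up by joining the two remaining left ends, and the two remaining right ends.
The result is a knot $L$.

(1) We label the arcs of the diagram by transpositions in the symmetric group $\mathfrak S_4$.
Put $e=(13)$, and choose $f,g\in\{(12),(34)\}$.
In the first column of $\Theta$, label the left string $g$ and the right string $f$. This is consistent since $f$ and $g$ commute.
Label the top of the second column $(f,e)$. Since $(fe)^3=1$, its bottom is again $(f,e)$.
So $\Theta$ is labelled with $(g,e)$ at both its top and its bottom.
Since $(ge)^3=1$, the middle column of $L$ also carries $(g,e)$ to $(g,e)$.

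We may choose $f$ independently in the two copies of $\Theta$.
This gives eight homomorphisms to $\mathfrak S_4$, all sending the meridian of the right closing arc to $(13)$.
Write $\mathfrak S_4=\mathbb F_2^2\rtimes SL_2(\mathbb F_2)$, where the second factor is the stabilizer of $4$.
The elements $(12)$ and $(34)$ have the same image in $SL_2(\mathbb F_2)$, so all eight homomorphisms have the same projection.
Their first components are eight distinct cocycles with values in $\mathbb F_2^2$ which vanish on the meridian.
Extending scalars gives $d(L)\ge3$.

(2) The group of the second column of $\Theta$ is free on its top meridians $x_1,x_2$. Its bottom left meridian is $vx_2v^{-1}$ for some $v\in\langle x_1,x_2\rangle$.
The group of the first column has a basis $x_1,y$ in which its bottom right meridian is $yx_1^{\pm1}y^{-1}$.
Hence the group of $\Theta$ is
$$\langle x_1,x_2,y\mid yx_1^{\pm1}y^{-1}=vx_2v^{-1}\rangle.$$
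Replacing $y$ by $s=v^{-1}y$ eliminates $x_2$. So this group is free on $x_1$ and $s$, where $x_1$ is a meridian of $p$.

A sphere around the lower copy of $\Theta$ splits $L$ into two tangles homeomorphic to $\Theta$.
Their strings $p$ meet at the point where the right closing arc crosses the sphere.
Add copies of $L$ one at a time. Each time, take the connected sum at this point of the new copy and at any puncture of the sphere constructed so far.
Each side gains one string. Its group is amalgamated with $\langle x_1,s\rangle$ along $\langle x_1\rangle$, so it remains free.
A tangle exterior with free fundamental group is a handlebody.
\end{proof}

The next lemma is due to Morimoto \cite{Mo}. We include the short proof. Here $t$ denotes tunnel number.

\begin{lemma}\label{L6}
Let $C_1$ be the union of two $k$-string tangles whose exteriors are handlebodies, and let $C_2$ have a $(k+1)$-bridge presentation. Then $t(C_1\# C_2)\le 2k-1$.
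\end{lemma}

\begin{proof}
Write $E(C_1)=H_1\cup H_2$ and $E(C_2)=H_1'\cup H_2'$ for the two decompositions.
Each $H_i$ has genus $k$. Each $H_i'$ is obtained from collars of its $k+1$ meridional annuli by attaching $k$ 1-handles.
The exterior of $C_1\#C_2$ is obtained by gluing $E(C_1)$ to $E(C_2)$ along a meridional annulus.
On each torus, choose this annulus to contain exactly $2k$ boundary circles of the splitting surface, and to have both ends in the second piece. Glue so that these circles match.

All the collars in $H_2'$ are then attached to $H_2$, so $H_2\cup H_2'$ is a handlebody of genus $2k$.
All but one of the collars in $H_1'$ are attached to $H_1$.
The remaining one lies on the boundary torus, so adding a collar of that torus to $H_1\cup H_1'$ gives a compression body.
We have obtained a Heegaard splitting of genus $2k$.
\end{proof}

Fix $n\ge1$. Let $C_1$ be the sum of $n$ copies of $L$ from Lemma \ref{L5}, and let $C_2$ be a sum of $n+1$ trefoils.
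For $i=1,2$, replace a neighborhood of $\gamma_i$ by $E(C_i)$, sending the meridian and the longitude of $C_i$ to the longitude and the meridian of $\gamma_i$.
Since $\gamma_1\cup\gamma_2$ is trivial, the result is again $S^3$, and $K_0$ becomes a knot $K$.
Let $K'$ be obtained in the same way by using $C_1\#C_2$ along $\gamma_1$, and doing nothing along $\gamma_2$.

\begin{lemma}\label{L7}
$\MN(K)\ge5n-2$.
\end{lemma}

\begin{proof}
Restrict the homomorphism $\rho$ of Lemma \ref{L4} to the exterior of $K_0\cup\gamma_1\cup\gamma_2$. It kills the meridians of the $\gamma_i$.
Extend it over $E(C_2)$ by the abelian homomorphism which sends the meridian to $\rho(\gamma_2)$.
All involutions of $G$ are conjugate, so we can extend it over $E(C_1)$ by using a conjugate of the homomorphism of Lemma \ref{L5} on each summand.
Both extensions kill the longitude, because their images are metabelian.
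Thus $\rho$ is defined on $\pi_1(E(K))$, and $d(C_1)\ge3n$, $d(C_2)=2n+2$.
To vanish on the longitude as well is a condition of codimension at most two.
So the cocycles which vanish on the peripheral subgroup form spaces of dimension at least $3n-2$ for $C_1$, and at least $2n$ for $C_2$.

Let $M_k$ be the $k$-fold cyclic cover of $E(K)$.
Since $\gamma_i$ has linking number zero with $K_0$, each $E(C_i)$ has $k$ disjoint lifts, and each lift is cut off by a single torus.
By van Kampen's theorem, the cocycles above can be chosen independently on all the lifts and extended by zero.
So the space of cocycles of $\pi_1(M_k)$ has dimension at least $k(5n-2)$.

On the other hand, let $F$ be the thin level of a splitting of $E(K)$ as in Proposition \ref{P1}.
Cutting $M_k$ along one lift of $F$ gives $F\times I$ with $kh(K)$ 1-handles and some 2-handles.
Hence $\pi_1(M_k)$ is generated by $2g(F)+kh(K)+1$ elements, and a cocycle is determined by its values on them. Therefore
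$$k(5n-2)\le 2\,(2g(F)+kh(K)+1).$$
Letting $k\to\infty$ gives $2h(K)\ge5n-2$.
\end{proof}

In $K_0(0)$, a meridian disk of the surgery solid torus caps off $\Pi$ to an annulus between $\gamma_1$ and $\gamma_2$.
So in $K_0(0)$ the framed link $\gamma_1\cup\gamma_2$ is isotopic to $\gamma_1$ together with a $0$-framed parallel copy.
Inserting $E(C_1)$ and $E(C_2)$ along these two parallel curves turns a solid torus containing them into $E(C_1\#C_2)$. Orientations do not matter here, since $C_2$ is invertible.
Thus $K(0)$ is homeomorphic to $K'(0)$.

The knot $C_2$ has an $(n+2)$-bridge presentation, so Lemmas \ref{L5} and \ref{L6} give $t(C_1\#C_2)\le2n+1$.
Let $g_0$ be the Heegaard genus of the exterior of $K_0\cup\gamma_1$. It does not depend on $n$.
Amalgamating Heegaard splittings along the torus $\partial E(C_1\#C_2)$ gives $t(K')\le2n+1+g_0$.
Pajitnov \cite{P} proved that the Morse--Novikov number of a knot is at most twice its tunnel number. Hence
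$$\MN(K')\le4n+2+2g_0.$$
By Lemma \ref{L7}, $\MN(K)-\MN(K')\ge n-4-2g_0$.
Taking $n$ large proves Theorem \ref{T3}.

\end{document}
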